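\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
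\newcommand{\Omin}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}

\title[Classical freeness in type $G_2$]{Classical freeness of the affine vertex operator algebras of type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the simple affine vertex operator algebra $L_k(G_2)$ is classically free for every positive integer $k$.
Thus E.~Feigin's conjectural presentation of the PBW graded vacuum module, which fails for $E_8$, is correct in type $G_2$.
The proof constructs no basis. It lifts linear functionals from the jet algebra to the vertex algebra by the Ohsawa--Takegoshi extension theorem.
\end{abstract}

\maketitle

\section{Introduction}

Every vertex algebra $V$ carries a canonical decreasing filtration \cite{L}.
The associated graded algebra $\gr V$ is a commutative differential algebra generated by Zhu's $C_2$-algebra $R_V$ \cite{Z},
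so it is a quotient of the jet algebra $\mathcal{J}_\infty R_V$.
When the two coincide, $V$ is said to be classically free.
The term is due to van Ekeren and Heluani, who met this condition in their computation of chiral homology \cite{EH}.

For the simple affine vertex operator algebra (VOA) $L_k(\g)$ at a positive integer level, the question is older.
Put $\g_-=t^{-1}\g[t^{-1}]$ and $x(z)=\sum_{j\geq0}(xt^{-j-1})z^j$ for $x\in\g$, and let $e_\theta$ be a highest root vector.
Classical freeness of $L_k(\g)$ amounts to the following conjecture of E.~Feigin \cite{F}.

\begin{conjecture}\label{conj}
The kernel of $S(\g_-)\twoheadrightarrow\gr L_k(\g)$ is the smallest $\g$-stable ideal containing the coefficients of $e_\theta(z)^{k+1}$.
\end{conjecture}

This has been proved for $\mathfrak{sl}_2$ \cite{F,EH} (see also \cite{MP}), for $\mathfrak{sp}_{2n}$ \cite{LS}, and for $\mathfrak{sl}_n$ at level one \cite{Ka}.
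The proofs rest on monomial bases, on partition identities, or on the invariant theory of arc spaces for a classical group.
On the other hand, Song and Zeng \cite{SZ} showed that $R_V$ is the associated graded of Zhu's algebra $A(V)$ whenever $V$ is classically free,
and deduced that the conjecture is false for $L_1(E_8)$.
So the answer depends on the type, and it is natural to ask whether classical freeness occurs for exceptional Lie algebras at all.
We know of no exceptional $\g$ and positive integer $k$ for which it had been established.

Our main result is the following (cf.\ Theorem \ref{main}).

\begin{theorem}\label{intro main}
For every positive integer $k$, the VOA $L_k(G_2)$ is classically free, and Conjecture \ref{conj} holds for it.
\end{theorem}

The proof also describes the dual of $\gr L_k(G_2)$.
It consists of polynomials in variables $X_0,X_1,\ldots\in\g$, and we regard each $X_j$ as a skew-symmetric $7\times7$ matrix (cf.\ Theorem \ref{dual}).

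\begin{theorem}
A polynomial $f$ belongs to the graded dual of $\gr L_k(G_2)$ if and only if there are constants $n$ and $C$ with
$$|f(X)|\leq C\det(1+H^*H)^{k/4},\qquad H=(X_{a+b})_{0\leq a,b<n}.$$
\end{theorem}

We now explain the method.
A functional on the jet algebra is a polynomial $f$ of degree at most $k$ along a certain family of lines.
A functional on $L_k(\g)$ is a polynomial on a unipotent loop group, of degree at most $k$ along the cosets of certain root subgroups.
The group degenerates to its Lie algebra, and the task is to extend $f$ from the special fiber of this degeneration.
The Ohsawa--Takegoshi theorem does this, provided that $f$ is square integrable against a weight built from the block Hankel matrix $H$.
Most of the paper proves this integrability. It needs one estimate for the poles of $f$ at infinity and one for the poles of the volume form.

Several ingredients have precedents.
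The use of $H$ is a form of the doubling of rank found in \cite{F} and \cite{PT}.
The spinor argument in Proposition \ref{boundary} is a loop version of the equations that cut out the double Cayley Grassmannian \cite{M}.
The integrability estimate plays the role that Frobenius splittings of maximal multiplicity play for flag varieties \cite{LMP,H}.

The paper is arranged in the following way.
Section \ref{sec2} restates the problem in terms of polynomials and collects the facts we need about $G_2$.
Section \ref{sec3} studies Hankel forms over a discrete valuation ring.
Theorem \ref{intro main} is proved in Section \ref{sec4}, and Section \ref{sec5} draws some consequences.

\section{Preliminaries}\label{sec2}

Throughout, $G$ is the complex simple group of type $G_2$, $\g$ is its Lie algebra, and $k$ is a positive integer.
The minimal nilpotent orbit $\Omin=G\cdot e_\theta$ has dimension $6$.
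For a complex vector space $E$ and a $\C$-algebra $R$, we write $E_R=E\otimes R$.

\subsection{Classical freeness of affine vertex algebras}

As a vector space, the universal affine vertex algebra of level $k$ is the enveloping algebra $\mathcal{U}(\g_-)$.
We have $L_k(\g)=\mathcal{U}(\g_-)/N_k$, where $N_k$ is generated by the singular vector $(e_\theta t^{-1})^{k+1}$ \cite[Corollary 10.4]{K}.
The $\g$-module generated by this vector is spanned by its $G$-orbit, so
\begin{equation}\label{Nk}
N_k=\sum_{e\in\Omin}\mathcal{U}(\g_-)\,(et^{-1})^{k+1}.
\end{equation}
On each space of fixed conformal weight, the Li filtration is the PBW filtration up to reindexing (see \cite{A}).
Hence $\gr L_k(\g)=S(\g_-)/\gr N_k$, where $\gr N_k$ is the ideal of PBW symbols of elements of $N_k$.

Let $I_k\subseteq S(\g_-)$ be the ideal generated by the coefficients of $e(z)^{k+1}$ for all $e\in\Omin$.
This is the ideal of Conjecture \ref{conj}.
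Under the identification $S(\g_-)=\mathcal{J}_\infty S(\g)$, it is the differential ideal generated by the elements $e^{k+1}$.
These vanish in $R_{L_k(\g)}$, so we have surjections
\begin{equation}\label{surjections}
S(\g_-)/I_k\twoheadrightarrow\mathcal{J}_\infty R_{L_k(\g)}\twoheadrightarrow\gr L_k(\g)=S(\g_-)/\gr N_k.
\end{equation}
By definition, $L_k(\g)$ is \emph{classically free} if the second map is bijective.

Write $X=\sum_{j\geq0}X_jt^{-j-1}$ with $X_j\in\g$, and let $\C[X]$ be the ring of polynomial functions of finitely many $X_j$.
Each $a\in S(\g_-)$ defines a constant coefficient differential operator $\partial_a$ on $\C[X]$.
The pairing $\langle a,f\rangle=(\partial_af)(0)$ identifies $\C[X]$ with the graded dual of $S(\g_-)$.

\begin{definition}
Let $\mathcal{F}_k$ be the space of $f\in\C[X]$ such that $f(X+\tau e(z))$ has degree at most $k$ in $\tau$, for all $X$, all $e\in\Omin$ and all $z\in\C$.
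\end{definition}

\begin{lemma}\label{reduction}
Suppose that every homogeneous $f\in\mathcal{F}_k$ is orthogonal to $\gr N_k$. Then $\gr N_k=I_k$, and $L_k(\g)$ is classically free.
\end{lemma}

\begin{proof}
A polynomial is orthogonal to an ideal exactly when the generators of the ideal annihilate it as differential operators. Thus $\mathcal{F}_k=I_k^\perp$.
The ideal $I_k$ is graded by degree and by conformal weight, with finite-dimensional pieces.
Therefore the hypothesis gives $\gr N_k\subseteq I_k$, and both maps in \eqref{surjections} are bijective.
\end{proof}

\subsection{The seven-dimensional representation}

Let $W$ be the irreducible $\g$-module of dimension $7$, and let $(\ ,\ )$ be its invariant symmetric form.
We regard $x\in\g\subseteq\mathfrak{so}(W)$ as an operator, as the skew form $x(v,w)=(xv,w)$, and as an element of $\Lambda^2W$.
In the last case $xv$ is the contraction $\iota_vx$.

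There is a $G$-invariant $\psi\in\Lambda^4W$ whose $GL(W)$-orbit is open, and the sequence
\begin{equation}\label{psi}
0\longrightarrow\g\longrightarrow\Lambda^2W\xrightarrow{\ \wedge\psi\ }\Lambda^6W\longrightarrow0
\end{equation}
is exact \cite[Section 2]{Br}.

Let $\alpha$ and $\beta$ be the short and long simple roots. Then $W$ has a basis $v_1,\ldots,v_7$ with weights
$$2\alpha+\beta,\quad\alpha+\beta,\quad\alpha,\quad0,\quad-\alpha,\quad-\alpha-\beta,\quad-2\alpha-\beta.$$
Hence an element of $\g$ that is not nilpotent has rank at least $4$ on $W$.
The four nonzero nilpotent orbits \cite{CM} have Jordan types $(2,2,1,1,1)$, $(3,2,2)$, $(3,3,1)$ and $(7)$, the first being $\Omin$.
So $\Omin$ is exactly the set of elements of rank $2$, and $e^2=0$ on $W$ for $e\in\Omin$.

\begin{lemma}\label{pairs}
Let $\kappa\supseteq\C$ be an algebraically closed field, let $w_1,\ldots,w_7$ be a basis of $W_\kappa$, and let $\mu_1\geq\cdots\geq\mu_7\geq0$ be integers.
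There is a set $\mathcal{B}$ of fourteen pairs $ij$ such that the forms $x\mapsto x(w_i,w_j)$, $ij\in\mathcal{B}$, are a basis of $\g^*_\kappa$ and
$$\sum_{ij\in\mathcal{B}}(\mu_i+\mu_j)\leq4\sum_i\mu_i.$$
If $\mu=(a,a,b,b,c,c,0)\neq0$, the inequality can be made strict.
\end{lemma}

\begin{proof}
Let $c_r$ be the codimension in $\g^*_\kappa$ of the span of the forms with $\mu_i+\mu_j\leq r$.
Choosing $\mathcal{B}$ greedily, we see that the least value of the left side is $\sum_{r\geq0}c_r$.
This number depends only on the flag $\langle w_7\rangle\subset\langle w_7,w_6\rangle\subset\cdots$,
and it is a $G$-invariant upper semicontinuous function of the flag.
By Borel's fixed point theorem, it attains its maximum at a flag stable under the negative Borel subgroup.
There is only one such flag, since a regular nilpotent element has a single Jordan block.
So we may assume $w_i=v_i$.

If the weights of $v_i$ and $v_j$ add up to a root, then $x(v_i,v_j)$ is a nonzero form on $\g$, because the weight spaces of $W$ are lines.
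The pairs $17$, $26$, $35$ have weight zero, and any two of them give independent forms on the Cartan subalgebra.
The set
$$\mathcal{B}=\{12,13,25,36,57,67;\ 23,15,34,45,46,47;\ 17,26\}$$
has one pair for each long root, one for each short root, and two of weight zero, so it gives a basis.
Each index occurs four times in it. This proves the inequality.

Each of the replacements $26\to35$, $46\to37$ and $47\to56$ also gives a basis.
For $\mu=(a,a,b,b,c,c,0)$ they change the sum by $b-a$, $-c$ and $2c-b$ respectively.
One of these is negative unless $\mu=0$.
\end{proof}

We write $\adj A$ for the adjugate of a matrix $A$. In an orthonormal basis of $W$, put
$$Q(A,B,C)=\Tr\big(\adj(A)\,B\,\adj(C)\,B\big),\qquad A,B,C\in\g.$$
This is a $G$-invariant polynomial of multidegree $(6,2,6)$.

\begin{lemma}\label{Kempf}
Let $\KK\supseteq\C$ be a field with a discrete valuation trivial on $\C$, and let $\gamma\in GL(\g_\KK)$.
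Then some coefficient of $Q(\gamma A,\gamma B,\gamma C)$ has valuation at most that of $\det\gamma$.
\end{lemma}

\begin{proof}
If $A$ and $C$ have rank $6$, with kernels spanned by $u$ and $u'$, then $Q(A,B,C)$ is a nonzero multiple of $B(u,u')^2$.
Such kernels span $W$, so $Q\neq0$.

The stabilizer of $Q$ in $SL(\g)$ contains $G$, which acts irreducibly on $\g$. Hence it lies in no proper parabolic subgroup.
By Kempf's theorem \cite{Ke}, the closure of $SL(\g)\cdot Q$ does not contain $0$.
So there is a homogeneous $SL(\g)$-invariant polynomial $J$ of positive degree with $J(Q)\neq0$.
Since $\deg Q=14=\dim\g$, we have $J(Q\circ\gamma)=(\det\gamma)^{\deg J}J(Q)$, and the claim follows.
\end{proof}

\subsection{The extension theorem}

We use the Ohsawa--Takegoshi theorem \cite{OT} in the following form, which is a special case of \cite[Theorem 1]{Bl}.

\begin{theorem}\label{OT}
Let $\mathbb{D}$ be the unit disc, let $\varphi$ be plurisubharmonic on $\C^N\times\mathbb{D}$, and let $f$ be holomorphic on $\C^N$.
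If $\int_{\C^N}|f|^2e^{-\varphi(\cdot,0)}<\infty$, then there is a holomorphic function $F$ on $\C^N\times\mathbb{D}$ with
$F(\cdot,0)=f$ and $\int_{\C^N\times\mathbb{D}}|F|^2e^{-\varphi}<\infty$.
\end{theorem}

\section{Hankel forms and their properties}\label{sec3}

\subsection{Definitions}

Fix an even positive integer $n$. Let $P_r\subseteq\C[t]$ be the space of polynomials of degree less than $r$, and put
$$\uu=\g_-/t^{-2n}\g[t^{-1}],\qquad E=W\otimes P_n.$$
We write $\Res$ for the coefficient of $t^{-1}$ in a Laurent series in $t^{-1}$.
An element $X=(X_0,\ldots,X_{2n-2})$ of $\uu$ is the same as a linear map $P_{2n-1}\to\g$, namely $X(q)=\Res(qX)$.

\begin{definition}
The \emph{Hankel form} of $X\in\uu$ is the skew form on $E$ given by
$$H(X)(v\otimes q,\,v'\otimes q')=X(qq')(v,v').$$
In an orthonormal basis of $W$ it has the block matrix $(X_{a+b})_{0\leq a,b<n}$.
We let $\Theta(X)=\det(1+H(X)^*H(X))$. This is the sum of $|\Delta|^2$ over all minors $\Delta$ of $H(X)$, the empty minor being $1$.
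\end{definition}

Viewing $P_r$ as the space of binary forms of degree $r-1$, we get actions of $SL_2=SL_2(\C)$ on $\uu$ and $E$, and $H$ is equivariant.
The image of $e(z)$ in $\uu$ is the map $q\mapsto q(z)e$.
These elements are dense in a single orbit $Z\subseteq\uu$ of $G\times SL_2$, and $\dim Z=7$.
If $f\in\mathcal{F}_k$ depends only on $X_0,\ldots,X_{2n-2}$, then
\begin{equation}\label{level}
\partial_Y^{k+1}f=0\quad\text{for all }Y\in Z.
\end{equation}

From now on $\OO\supseteq\C$ is a discrete valuation ring, with uniformizer $\pi$, residue field $\kappa$ and fraction field $\KK$.
We write $p(\phi)$ for the \emph{pole order} of $\phi\in\KK$, that is, minus its valuation.

\begin{definition}
For $X\in\uu_\KK$, let
$$E(X)=\{u\in E_\OO\mid H(X)(u,E_\OO)\subseteq\OO\},$$
and let $\overline{E}(X)$ be its image in $E_\kappa$.
Define $\lambda_1\geq\lambda_2\geq\cdots\geq0$ by $E_\OO/E(X)\cong\bigoplus_i\OO/\pi^{\lambda_i}$.
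The \emph{polar rank} $\ell(X)$ is the number of nonzero $\lambda_i$, and $|\lambda|=\sum_i\lambda_i$.
\end{definition}

The nonzero $\lambda_i$ are the orders of the poles in the Smith normal form of $H(X)$. They occur in equal pairs, since $H(X)$ is skew.
The largest pole order of a minor of $H(X)$ is $|\lambda|$, and $\overline{E}(X)$ has codimension $\ell(X)$.
For $a\geq0$, replacing $X$ by $\pi^aX$ replaces $\lambda_i$ by $(\lambda_i-a)_+=\max(\lambda_i-a,0)$.

\subsection{Forms of small polar rank}

For the rest of this section, $L$ is a positive integer with $28L\leq n$, and $m=14L$.

\begin{lemma}\label{recurrence}
Let $\ell(X)\leq L$. After applying to $X$ an element of a fixed finite subset of $SL_2$,
there is a monic $h\in\OO[t]$ of degree $m$ with $X(hP_{2n-1-m})\subseteq\g_\OO$.
\end{lemma}

\begin{proof}
Map $(P_{m+1})_\OO$ to $(E_\OO/E(X))^{14}$ by
$$q\longmapsto(v_i\otimes q,\ v_i\otimes t^{n-1-m}q)_{1\leq i\leq7}.$$
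The image is generated by at most $14L=m$ elements, so the kernel contains some $h$ not divisible by $\pi$.
Then $X(ht^j)\in\g_\OO$ for $0\leq j\leq2n-2-m$.
This condition on the pair $(X,h)$ is $SL_2$-invariant.
Among $m+1$ fixed points of $\mathbb{P}^1(\C)$, one is not a zero of the binary form $h\bmod\pi$.
Move it to $\infty$ and multiply $h$ by a unit.
\end{proof}

We call $X$ \emph{normalized} if $\ell(X)\leq L$ and such an $h$ exists.
In that case, let $X':\OO[t]\to\g_\KK$ be the linear map that agrees with $X$ on $P_m$ and vanishes on the ideal $(h)$.
Then $X=X'+X''$ on $P_{2n-1}$, with $X''\in\uu_\OO$. As a series, $X'\in h^{-1}\g_\KK[t]$.

The map $X'$ defines a skew form on $W_\OO[t]$ for which $t$ is self-adjoint.
The vectors that pair integrally with all of $W_\OO[t]$ form an $\OO[t]$-submodule $\mathcal{K}\supseteq hW_\OO[t]$.
Since $E_\OO$ maps onto $W_\OO[t]/hW_\OO[t]$, we have $\mathcal{K}\cap E_\OO=E(X)$ and $W_\OO[t]/\mathcal{K}\cong E_\OO/E(X)$.
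The image $K$ of $\mathcal{K}$ in $W_\kappa[t]$ is therefore a $\kappa[t]$-submodule with
\begin{equation}\label{K}
K\supseteq hW_\kappa[t],\qquad\dim W_\kappa[t]/K=\ell(X),\qquad K\cap E_\kappa=\overline{E}(X).
\end{equation}
If $\lambda_1=1$, then $\pi X'\bmod\pi$ induces a symplectic form on $W_\kappa[t]/K$ for which $t$ is self-adjoint.
In that case the elementary divisors of $W_\kappa[t]/K$ occur in equal pairs.

\begin{proposition}\label{tangent}
If $\ell(X)\leq L$, then
$$\dim_\kappa\{Y\in\uu_\kappa\mid H(Y)\text{ vanishes on }\overline{E}(X)\times\overline{E}(X)\}\leq4\,\ell(X).$$
The inequality is strict if $\lambda_1=1$.
\end{proposition}

\begin{proof}
We may assume that $X$ is normalized.
By \eqref{K}, any such $Y$ vanishes on $h^2P_{2n-1-2m}$, so it factors through $\kappa[t]/(h^2)$.
Since $n\geq2m$, the space $K\cap E_\kappa$ maps onto $K/h^2W_\kappa[t]$.
Hence the dimension in question is at most the colength of the image of $\Lambda^2K$ under the natural map $\Lambda^2W_\kappa[t]\to\g^*_\kappa[t]$.

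Extend $\kappa$ to its algebraic closure and localize at a point $t=z$.
There $K$ has a basis $(t-z)^{\mu_i}w_i$, where the $w_i$ are a local basis of $W_\kappa[t]$.
Choose $\mathcal{B}$ as in Lemma \ref{pairs} for the basis $w_i(z)$.
The elements $w_i\wedge w_j$ with $ij\in\mathcal{B}$ map to a local basis of $\g^*_\kappa[t]$.
So the local colength is at most $\sum_{\mathcal{B}}(\mu_i+\mu_j)\leq4\sum_i\mu_i$. Now sum over $z$.
If $\lambda_1=1$, each $\mu$ has the form $(a,a,b,b,c,c,0)$ and at least one is nonzero, so the inequality is strict.
\end{proof}

\begin{corollary}\label{rank two}
The subscheme of $\uu\setminus\{0\}$ defined by the $3\times3$ minors of $H$ is the smooth variety $Z$.
\end{corollary}

\begin{proof}
It contains $Z$. Conversely, let $H(X)$ have rank $2$, and apply the above to $\pi^{-1}X$ over $\C[[\pi]]$.
After normalizing, $W[t]/K$ is a symplectic plane, so $t$ acts on it by a scalar $z$.
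Thus $X(q)=q(z)e$ for some $e\in\g$ of rank $2$, and $X\in Z$.
The Zariski tangent space at $X$ consists of the $Y$ such that $H(Y)$ vanishes on $\ker H(X)\times\ker H(X)$.
By Proposition \ref{tangent}, its dimension is at most $7=\dim Z$.
\end{proof}

\subsection{The boundary}

Sending $X$ to the graph of $H(X)$ embeds $\uu$ in the Grassmannian of $7n$-planes in $E\oplus E^*$.
The Pl\"ucker coordinates of the graph are the minors of $H(X)$.
Let $\overline{\uu}$ be the closure of $\uu$.
For $\Gamma\in\overline{\uu}$, let $\ell(\Gamma)$ be the codimension of the projection of $\Gamma$ to $E$.
The sets $\{\ell\leq L\}$ are open, and $\{\ell=0\}=\uu$.
The limit of a point $X\in\uu_\KK$ projects onto $\overline{E}(X)$, so the two meanings of $\ell$ agree.

\begin{proposition}\label{boundary}
If $2d\leq L$, then $\{\ell=2d\}$ has codimension at least $d$ in $\overline{\uu}$.
\end{proposition}

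\begin{proof}
Every point $\Gamma$ of this set is the limit of some $X\in\uu_\KK$ with $\OO=\C[[\pi]]$.
By Lemma \ref{recurrence}, it is enough to bound the dimension of the set of limits of normalized $X$.

\smallskip
\emph{Step 1: description of the limit.} Consider the $\OO[t]$-module
$$\mathcal{L}=\{(v,w)\in W_\OO[t]\oplus h^{-1}W_\OO[t]\mid w-\iota_vX'\in W_\KK[t]\}.$$
Its first projection is $\mathcal{K}$.
It is the intersection of the standard lattice over $\OO[t]_{(\pi)}$ with the $\KK[t]$-lattice $\{(v,\iota_vX'+w)\mid v,w\in W_\KK[t]\}$.
Hence it is reflexive, and therefore projective, because $\OO[t]$ is regular of dimension two.
The quadratic form that sends a pair to the scalar product $(v,w)$ is unimodular on $\mathcal{L}$, since this holds at all primes of height one.

So $\overline{\mathcal{L}}=\mathcal{L}/\pi\mathcal{L}$ is a self-dual $\C[t]$-lattice in $W(t)\oplus W(t)$ with first projection $K$.
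Any such lattice has the form
$$\overline{\mathcal{L}}=\{(v,\iota_vY+w)\mid v\in K,\ w\in K^\vee\}$$
for some $Y\in\Lambda^2W(t)$, where $K^\vee\supseteq W[t]$ is the dual lattice.
The subspace $\Gamma$ is maximal isotropic in $E\oplus E^*$.
It is therefore determined by its projection $K\cap E$, together with the skew form it induces there.
For $(v,w)\in\mathcal{L}$ with $v\in E_\OO$, we have $H(X)(v,\cdot)=\Res(w+\iota_vX'',\cdot)$. Hence that skew form is
\begin{equation}\label{form}
(v,v')\longmapsto\Res\,(Y+\overline{X}{}'')(v,v'),\qquad\overline{X}{}''=X''\bmod\pi.
\end{equation}

\smallskip
\emph{Step 2: the spinor equations.}
Let $(v,w)$ act on the exterior algebra by $\iota_v+w\wedge{}$, and put
$$\mathcal{S}=\big(e^{-X'}\wedge\Lambda^\bullet W_\KK[t]\big)\cap\big(\Lambda^\bullet W\otimes\OO[t]_{(\pi)}\big).$$
This $\OO[t]$-module is stable under $\mathcal{L}$, and it is projective for the same reason as before.
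Its determinant equals that of $\Lambda^\bullet W_\OO[t]$, as one checks at primes of height one.
It contains $\psi$, because $X'\wedge\psi=0$ by \eqref{psi}.
Thus $\overline{\mathcal{S}}=\mathcal{S}/\pi\mathcal{S}$ is a lattice in $\Lambda^\bullet W(t)$ that contains $\psi$, has trivial determinant, and is stable under $\overline{\mathcal{L}}$.

The Clifford algebra of $\overline{\mathcal{L}}$ is the full endomorphism ring of the lattice $e^{-Y}\wedge\Lambda^\bullet K^\vee$.
Hence $\overline{\mathcal{S}}=\chi\,e^{-Y}\wedge\Lambda^\bullet K^\vee$ for some $\chi\in\C(t)$.
Comparing determinants gives $\chi^{128}=(\det K)^{64}$ up to a constant.
So $\chi$ is a polynomial of degree $d$ whose square generates the ideal $\det K$.
The relation $\psi\in\overline{\mathcal{S}}$ now reads
\begin{equation}\label{spinor}
\psi\in\chi\Lambda^4K^\vee,\qquad Y\wedge\psi\in\chi\Lambda^6K^\vee.
\end{equation}

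\smallskip
\emph{Step 3: the limits with a given $K$.}
By \eqref{spinor}, the element $Y+\overline{X}{}''$ lies in the vector space
$$\mathcal{Y}=\{Y'\in\Lambda^2W((t^{-1}))\mid Y'\wedge\psi\in\chi\Lambda^6K^\vee\},$$
and $\mathcal{Y}$ contains $\mathcal{Y}_0=\Lambda^2K^\vee\oplus t^{-2n}\g[[t^{-1}]]$.
This sum is direct because $\chi^2\Lambda^2K^\vee\subseteq\Lambda^2W[t]$ and $d<n$.
The form \eqref{form} depends only on the class of $Y+\overline{X}{}''$ in $\mathcal{Y}/\mathcal{Y}_0$.

For $K=W[t]$ and $\chi=1$, this quotient is $\uu$, by \eqref{psi}.
In general, the index of $\Lambda^2K^\vee$ relative to $\Lambda^2W[t]$ is $12d$,
and the index of $\chi\Lambda^6K^\vee$ relative to $\Lambda^6W[t]$ is $12d-7d=5d$. Therefore
$$\dim\mathcal{Y}/\mathcal{Y}_0=\dim\uu+5d-12d=\dim\uu-7d.$$

\smallskip
\emph{Step 4: the possible $K$.}
It remains to show that the lattices $K$ satisfying the first condition of \eqref{spinor} depend on at most $6d$ parameters.
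Let $z$ be a root of $\chi$ of multiplicity $c$, and let $\mu_1\geq\cdots\geq\mu_7$ be the type of $K$ at $z$, so that $\sum_i\mu_i=2c$.
The local lattices of this type are the $g\cdot\operatorname{diag}((t-z)^{\mu_i})W[[t-z]]$ with $g\in GL_7(\C[[t-z]])$.
They form an orbit of dimension
$$\sum_{i<j}(\mu_i-\mu_j)\leq6\mu_1+4\mu_2+2\mu_3.$$

For a set $J$ of three indices, put $\mu_J=\sum_{j\in J}\mu_j$.
The condition on $K$ says that the coordinate of $g^T\psi$ indexed by the complement of $J$ vanishes to order at least $\mu_J-c$, for every $J$.
The map $GL_7\to\Lambda^4W$, $g\mapsto g^T\psi$, is smooth because the orbit of $\psi$ is open. So are the induced maps of jet schemes.
Hence the condition defines a subset that is empty or has codimension $\sum_J(\mu_J-c)_+$.

The five sets $\{1,2,j\}$ and the set $\{1,3,4\}$ contribute at least
$$(4\mu_1+4\mu_2-3c)+(\mu_1+\mu_3-c)$$
to this sum. This leaves dimension at most $4c+\mu_1+\mu_3\leq6c-\mu_2$.
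If $\mu_2=0$, then $\{1,3,5\}$ contributes a further $c\geq1$.
So the dimension is at most $6c-1$ in all cases.
Adding one parameter for $z$ and summing over the roots of $\chi$, we get at most $6d$.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

In this section $f\in\mathcal{F}_k$ is nonzero and homogeneous of degree $M$. Choose integers $L_0$, $L_1$ and an even integer $n$ with
\begin{equation}\label{choice}
L_0\geq\max(2,\,2M/k),\qquad\sum_{L=L_0}^{L_1}\frac1L\geq2400,\qquad n\geq28L_1.
\end{equation}
We also take $n$ so large that $f$ is a function on $\uu$.

\subsection{Poles of \texorpdfstring{$f$}{f}}

\begin{proposition}\label{growth}
For every $\OO$ and every $X\in\uu_\KK$, we have
$$p(f(X))\leq\frac k2(\lambda_1+\cdots+\lambda_{L_0}).$$
\end{proposition}

\begin{proof}
The case $\ell(X)=0$ is clear.
Suppose that $\ell(X)=2$, with $\lambda_1=\lambda_2=a$. We may assume that $\OO$ is complete.
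The point $\pi^aX$ is integral and nonzero modulo $\pi$, and the $3\times3$ minors of its Hankel form vanish modulo $\pi^a$.
By Corollary \ref{rank two} and Hensel's lemma, $X\in\pi^{-a}Y+\uu_\OO$ for some $Y\in Z(\OO)$.
Then \eqref{level} gives $p(f(X))\leq ka$, as required.

Next suppose that $\ell(X)\leq L_0$.
Choose a minor $\Delta$ with $p(\Delta(X))=|\lambda|$.
Let $\Omega\subseteq\overline{\uu}$ be the open set where $\ell\leq L_0$ and the corresponding Pl\"ucker coordinate is nonzero.
It contains the limit of $X$.
By Proposition \ref{boundary}, the generic point of every prime divisor of the normalization of $\Omega$ lies over $\{\ell\leq2\}$.
Apply the cases already treated to the local ring of that divisor and to the generic point of $\uu$.
We find that $f^2/\Delta^k$ has no poles on the normalization.
So it is integral over the local rings of $\Omega$. It follows that $f(X)^2/\Delta(X)^k\in\OO$, which is the claim.

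In general, put $a=\lambda_{L_0+1}$, so that $\ell(\pi^aX)\leq L_0$. Then
$$p(f(X))=aM+p(f(\pi^aX))\leq aM+\frac k2\sum_{i\leq L_0}(\lambda_i-a),$$
and $M\leq kL_0/2$.
\end{proof}

\subsection{Poles of the volume form}

The connected group $\uu\rtimes SL_2$, in which $\uu$ acts by translations, acts on $\overline{\uu}$.
Choose an equivariant resolution $\widetilde{\uu}\to\overline{\uu}$ that is an isomorphism over $\uu$
and for which $\widetilde{\uu}\setminus\uu$ is a simple normal crossing divisor \cite{Ko}.

In this subsection $D$ is a component of that divisor, $\OO$ is its local ring, $\KK=\C(\uu)$, and $X\in\uu_\KK$ is the generic point of $\uu$.
Note that $\lambda_1\geq1$.

A derivation $\xi$ of $\KK$ over $\C$ is \emph{logarithmic} if $p(\xi\phi)\leq p(\phi)$ for all $\phi\in\KK$.
These are the vector fields that are regular and tangent to $D$ at its generic point.
They form a free $\OO$-module, closed under commutators, which contains the vector fields of the action of $\uu\rtimes SL_2$. Hence
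$$T=\{\xi X\mid\xi\text{ logarithmic}\}\subseteq\uu_\KK$$
is a lattice containing $\uu_\OO$. Put $\vol(D)=\len(T/\uu_\OO)$.
The translation invariant volume form of $\uu$ has a pole of order $\vol(D)+1$ along $D$.

For $0\leq c\leq2n-2$, let $\KK_c\subseteq\KK$ be the field generated by the coordinates of $X_0,\ldots,X_c$, and put $\KK_{-1}=\C$. Let
$$\mathfrak{t}_c=\{\xi X_c\mid\xi\text{ logarithmic},\ \xi\KK_{c-1}=0\}.$$
This is a lattice in $\g_\KK$ containing $\g_\OO$.

\begin{lemma}\label{lattices}
\begin{enumerate}[label=(\roman*)]
\item $\mathfrak{t}_{c+1}\subseteq\mathfrak{t}_c$.
\item There is a basis of $\g_\OO$, consisting of vectors in $\g\otimes\KK_c$, such that $\mathfrak{t}_c$ is spanned by scalar multiples of these vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The action of $SL_2$ provides a logarithmic derivation $\eta$ with $\eta X_j=(2n-2-j)X_{j+1}$.
If $\xi$ kills $\KK_c$, then $[\xi,\eta]$ kills $\KK_{c-1}$ and sends $X_c$ to $(2n-2-c)\xi X_{c+1}$.

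(ii) In each extension $\KK_c/\KK_{c-1}$, the residual transcendence degree and the increase in the rank of the value group add up to at most $14$, by Abhyankar's inequality.
Their total over all $c$ is $\dim\uu$, so equality holds each time.
Hence $\KK$ has a transcendence basis $u_1,u_2,\ldots$ with the following properties:
for each $c$, the first $14(c+1)$ members are a transcendence basis of $\KK_c$;
one member has nonzero valuation;
and the others are units with algebraically independent residues.

In characteristic zero, the forms $du_i/u_i$ are then a basis of the logarithmic differentials of $\OO$.
Dually, the $u_i\,\partial/\partial u_i$ are a basis of the logarithmic derivations.
So $\mathfrak{t}_c$ is spanned by the vectors $u_i\,\partial X_c/\partial u_i$ with $14c<i\leq14(c+1)$, and these lie in $\g\otimes\KK_c$.
Now apply the theory of elementary divisors over $\OO\cap\KK_c$.
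\end{proof}

\begin{proposition}\label{volume}
If $1\leq L\leq n/28$, then $\vol(D)<4|\lambda|+1200\,L\lambda_{L+1}$.
\end{proposition}

\begin{proof}
Put $a=\lambda_{L+1}$, $m=14L$ and $\sigma=\sum_i(\lambda_i-a)_+$.
For $b\geq0$, let $T_b=T\cap\pi^{-b}\uu_\OO$. We estimate $T/T_a$ and $T_a/T_0$ separately.

\smallskip
\emph{Step 1: poles of order greater than $a$.}
Let $b>a$, so that $\ell(\pi^{b-1}X)=\#\{i\mid\lambda_i\geq b\}\leq L$.
For $u,u'\in E(\pi^{b-1}X)$ and logarithmic $\xi$, we have
$$H(\xi X)(u,u')=\xi\big(H(X)(u,u')\big)-H(X)(\xi u,u')-H(X)(u,\xi u')\in\pi^{1-b}\OO.$$
So multiplication by $\pi^b$ embeds $T_b/T_{b-1}$ in the space that Proposition \ref{tangent} attaches to $\pi^{b-1}X$.
Summing over $b>a$ gives
\begin{equation}\label{top}
\len(T/T_a)\leq4\sigma.
\end{equation}
If $a=0$, the estimate for $b=\lambda_1$ is strict and the proof is complete. Assume from now on that $a>0$.

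\smallskip
\emph{Step 2: poles of order at most $a$.}
After a change of coordinates by an element of $SL_2$, we may assume that $\pi^aX$ is normalized.
Put $\mathfrak{r}_c=\mathfrak{t}_c\cap\pi^{-a}\g_\OO$ and $r_c=\len(\mathfrak{r}_c/\g_\OO)$.
By Lemma \ref{lattices}(i), we have $14a\geq r_0\geq r_1\geq\cdots\geq0$.
Filtering $T_a$ by the number of vanishing initial components gives
\begin{equation}\label{bottom}
\len(T_a/T_0)\leq\sum_cr_c.
\end{equation}

We construct minors $\Delta_m,\Delta_{m+2},\ldots,\Delta_n$ of $H(X)$, with $\Delta_j$ inside the first $j$ block rows and columns.
Since $E_\OO=(W\otimes P_m)_\OO\oplus h(W\otimes P_{n-m})_\OO$, and the second summand lies in $E(\pi^aX)$,
the form $H(\pi^aX)$ has the same poles in its Smith form as its restriction to $W\otimes P_m$.
So we can choose $\Delta_m$ with $p(\Delta_m)\geq\sigma$.
Let $\Delta_{j+2}$ be obtained from $\Delta_j$ by adjoining all rows and columns of the blocks numbered $j$ and $j+1$.

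Regard $\Delta_{j+2}$ as a polynomial in $(A,B,C)=(X_{2j},X_{2j+1},X_{2j+2})$ over $\KK_{2j-1}$.
The matrix $C$ occurs only in the block $(j+1,j+1)$, and $\det C=0$. So the degree in $C$ is at most $6$.
The part of degree $6$ leaves one row and one column of block $j+1$, so it has degree at most $2$ in $B$.
The part of degree $2$ in $B$ leaves six rows and six columns of block $j$, so it has degree at most $6$ in $A$.
By Laplace expansion, its part of degree $6$ in $A$ is $\pm\Delta_j\,Q(A,B,C)$.

Put $\delta_j=r_{2j-1}-r_{2j+2}$.
The lattice $\pi^{\delta_j}\mathfrak{r}_{2j-1}$ is contained in $\mathfrak{r}_{2j+2}$, hence in $\mathfrak{t}_c$ for $c=2j,\,2j+1,\,2j+2$.
By Lemma \ref{lattices}(ii), it has a basis $\phi_1y_1,\ldots,\phi_{14}y_{14}$ with $\phi_i\in\KK$ and $y_i\in\g\otimes\KK_{2j-1}$.
Let $c$ be one of these three indices, and let $\Phi$ be a polynomial in $X_c$ over $\KK_{c-1}$.
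Its derivative $\partial_{y_i}\Phi$ with respect to $X_c$ is again such a polynomial.
By the definition of $\mathfrak{t}_c$, we have $\phi_i\partial_{y_i}\Phi=\xi\Phi$ for some logarithmic $\xi$. Thus
$$p(\phi_i)+p(\partial_{y_i}\Phi)\leq p(\Phi).$$
Apply this to $\Delta_{j+2}$ six times in $C$, then twice in $B$, then six times in $A$.
Let $\gamma$ be the matrix of the basis $\phi_iy_i$.
We find that all coefficients of $\Delta_j\,Q(\gamma A,\gamma B,\gamma C)$ have pole order at most $p(\Delta_{j+2})$.
Since $p(\det\gamma)=r_{2j-1}-14\delta_j$, Lemma \ref{Kempf} gives
$$p(\Delta_{j+2})\geq p(\Delta_j)+r_{2j-1}-14\delta_j.$$

Sum this over $j=m,m+2,\ldots,n-2$.
We have $\sum_j\delta_j\leq14a$ and $p(\Delta_n)\leq|\lambda|$, so $\sum_jr_{2j-1}\leq|\lambda|-\sigma+196a$.
As the $r_c$ decrease,
$$\sum_cr_c\leq14a(2m-1)+4\sum_jr_{2j-1}<4(|\lambda|-\sigma)+1200\,La.$$
Together with \eqref{top} and \eqref{bottom}, this proves the proposition.
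\end{proof}

\begin{proposition}\label{integrable}
$\displaystyle\int_\uu|f|^2\,\Theta^{-(k+8)/2}<\infty$.
\end{proposition}

\begin{proof}
Let $D$ be a boundary component of $\widetilde{\uu}$, and choose $L\in[L_0,L_1]$ with $L\lambda_{L+1}$ minimal.
By \eqref{choice}, we have $2400\,L\lambda_{L+1}\leq\sum_{i>L_0}\lambda_i$.
Since $k\geq1$, Propositions \ref{growth} and \ref{volume} give
$$p(f)+\vol(D)<\frac k2\sum_{i\leq L_0}\lambda_i+4|\lambda|+\frac12\sum_{i>L_0}\lambda_i\leq\frac{k+8}2|\lambda|.$$
Near a point of $\widetilde{\uu}$, choose local coordinates that include an equation $y_D$ for each boundary component $D$ through that point.
Because $\widetilde{\uu}$ maps to the Grassmannian, $\Theta$ is comparable there to $\prod_D|y_D|^{-2|\lambda|}$, where $|\lambda|$ is computed at $D$.
In these coordinates the integrand is at most a constant times $\prod_D|y_D|^{e_D}$, with
$$e_D=(k+8)|\lambda|-2p(f)-2\vol(D)-2>-2.$$
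It is therefore locally integrable, and $\widetilde{\uu}$ is compact.
\end{proof}

\subsection{Deformation to the loop group}

The space $\uu$ is a nilpotent Lie algebra. Let $U=\exp\uu$ be the corresponding unipotent group.
The exponential map carries Lebesgue measure to Haar measure.

The group $U$ acts on $t^{n-1}W[t^{-1}]/t^{-n-1}W[t^{-1}]$, which we identify with $E\oplus E^*$ by the residue pairing.
For $g\in U$, the map $E\to E$ given by $g$ followed by the projection is unipotent.
So $gE$ is the graph of a map $\Gamma(g):E\to E^*$ that depends polynomially on $g$.
Up to sign, the minors of $\Gamma(g)$ are the coordinates of $g\varepsilon$, where $\varepsilon$ is the standard generator of $\Lambda^{7n}E$.
We have $\Gamma(\exp sX)=sH(X)+O(s^2)$. Hence
$$H_s(X)=s^{-1}\Gamma(\exp sX)$$
is polynomial in $(X,s)$, and $H_0=H$.
Let $\Theta_s(X)$ be the sum of $|\Delta|^2$ over all minors $\Delta$ of $H_s(X)$.
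Then $\log\Theta_s(X)$ is plurisubharmonic on $\uu\times\C$.

\begin{lemma}\label{degree}
Let $s\neq0$, and let $F$ be a holomorphic function on $U$ with
$$\int_\uu|F(\exp sX)|^2\,\Theta_s(X)^{-(k+8)/2}<\infty.$$
Then $F(g\exp(\tau et^{-1}))$ is a polynomial of degree at most $k$ in $\tau$, for all $g\in U$ and $e\in\Omin$.
\end{lemma}

\begin{proof}
Since $\Theta_s$ has polynomial growth, $F$ is a polynomial.
The hypothesis says that $|F(g)|^2\,\|g\varepsilon\|^{-(k+8)}$ is integrable on $U$.

Let $e\in\Omin$. Since $e^2=0$ and $e$ has rank $2$,
the operator $\exp(\tau et^{-1})=1+\tau et^{-1}$ acts unipotently on the subspace $\ker e\oplus(W\otimes tP_{n-1})$, which has codimension $2$ in $E$.
Therefore
\begin{equation}\label{quadratic}
\|g\exp(\tau et^{-1})\varepsilon\|=O(|\tau|^2)\quad\text{as }\tau\to\infty.
\end{equation}

Suppose that the degree exceeds $k$ for some pair $(g,e)$.
Let $\g=\bigoplus_{i=-2}^2\g_i$ be the grading given by an $\mathfrak{sl}_2$-triple containing $e$.
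Then $\g_2=\C e$ and $\dim\g_{\pm1}=4$.
Let $\mathfrak{w}\subseteq\uu$ be the sum of all the $\g_it^{-j}$ other than $\g_1t^{-1}$, $\g_2t^{-1}$ and $\g_2t^{-2}$.
Consider the polynomial map
\begin{gather*}
\Psi:\mathfrak{w}\times(\g_{-1}\oplus\g_{-2})\times\C\to U,\\
\Psi(w,y,\tau)=g\exp(w)\exp\big(\tau\Ad(\exp y)e\,t^{-1}\big).
\end{gather*}
Its source and target have the same dimension.
At $w=y=0$, in the right trivialization and up to $\Ad g$, its differential is the identity on $\mathfrak{w}$, sends $\partial_\tau$ to $et^{-1}$, and sends $y$ to
$$-\tau[e,y]t^{-1}-\tfrac12\tau^2[e,[e,y]]t^{-2}.$$
So the Jacobian $J_\Psi$ with respect to Haar measure is there a nonzero multiple of $\tau^4\cdot\tau^2=\tau^6$.

Hence $(F\circ\Psi)J_\Psi$ has degree at least $k+7$ in $\tau$ at $w=y=0$, and so for almost all $(w,y)$.
For such $(w,y)$, \eqref{quadratic} shows that the pullback of the integrand is, for large $\tau$, at least a positive multiple of
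$$|\tau|^{2(k+7)-2(k+8)}=|\tau|^{-2}.$$
Its integral over $\tau\in\C$ diverges.
But $\Psi$ is generically finite, so the integral of the pullback is $\deg\Psi$ times the integral over $U$. This is a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

\begin{theorem}\label{main}
For every positive integer $k$ we have $\gr N_k=I_k$, and $L_k(G_2)$ is classically free.
\end{theorem}

\begin{proof}
By Lemma \ref{reduction}, it suffices to show that $f$ is orthogonal to $\gr N_k$.
Apply Theorem \ref{OT} with $\varphi(X,s)=\frac{k+8}2\log\Theta_s(X)$. Its hypothesis is Proposition \ref{integrable}.
We obtain a holomorphic function $F(X,s)$ on $\uu\times\mathbb{D}$ with $F(X,0)=f(X)$ and $\int|F|^2e^{-\varphi}<\infty$.

For $s\neq0$, define a function $F_s$ on $U$ by $F_s(\exp sX)=F(X,s)$.
By Fubini's theorem, Lemma \ref{degree} applies to $F_s$ for almost all $s$.
Let $\mathcal{U}(\g_-)$ act on functions on $U$ by left-invariant differential operators.
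For these $s$ we have $(et^{-1})^{k+1}F_s=0$ for all $e\in\Omin$. So $N_k$ annihilates $F_s$, by \eqref{Nk}.

Write an element of $N_k$ as the symmetrization of $a_0+\cdots+a_r$, with $a_i\in S^i(\g_-)$ and symbol $a_r$.
Applying it to $F_s$ and evaluating at the identity gives
$$\sum_{i=0}^rs^{-i}(\partial_{a_i}F)(0,s)=0$$
for almost all $s$. Multiply by $s^r$ and let $s\to0$. We obtain $\langle a_r,f\rangle=0$.
\end{proof}

\begin{remark}
The constant $4$ in Lemma \ref{pairs} is $2\dim\g/\dim W$, while the constant $8$ in Lemma \ref{degree} is $2h^\vee$.
The proof works because $2\dim\g/\dim W=h^\vee$ in type $G_2$.
For $\mathfrak{so}_N$ and its vector representation, these two numbers are $N-1$ and $N-2$, and the argument does not apply.
We make no claim about the orthogonal types or about the other exceptional types.
\end{remark}

\section{Applications of the main theorem}\label{sec5}

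By Theorem \ref{main}, the graded dual of $\gr L_k(G_2)$ is $\mathcal{F}_k$. This space can be described by a single growth condition.

\begin{theorem}\label{dual}
A polynomial $f\in\C[X]$ belongs to the graded dual of $\gr L_k(G_2)$ if and only if, for some $n$,
it is a function on $\uu$ and $|f|\,\Theta^{-k/4}$ is bounded.
\end{theorem}

\begin{proof}
Let $f\in\mathcal{F}_k$. Its homogeneous components lie in $\mathcal{F}_k$, and we choose $n$ as in Section \ref{sec4} for all of them.
By Proposition \ref{growth}, we have $p(f)\leq k|\lambda|/2$ along every boundary component of $\widetilde{\uu}$.
So $|f|\,\Theta^{-k/4}$ is bounded near each point of the compact variety $\widetilde{\uu}$.

Conversely, $H(e(z))$ has rank $2$, so $\Theta(X+\tau e(z))=O(|\tau|^4)$.
The bound then gives $f(X+\tau e(z))=O(|\tau|^k)$, that is, $f\in\mathcal{F}_k$.
\end{proof}

Put $\mathcal{F}_0=\C$. The duals for all levels form a graded ring $\bigoplus_{k\geq0}\mathcal{F}_k\vartheta^k\subseteq\C[X][\vartheta]$.
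It is the PBW degeneration of the ring $\bigoplus_{k\geq0}L_k(G_2)^*$.

\begin{corollary}
The ring $\bigoplus_{k\geq0}(\gr L_k(G_2))^*$ is an integrally closed domain.
\end{corollary}

\begin{proof}
For $f\neq0$, let $d(f)$ be the degree in $\tau$ of $f(X+\tau e(z))$ for generic $X$, $e$ and $z$.
Since $\Omin$ is irreducible, $-d$ is a valuation on $\C[X]$.
Extend it to $\C[X][\vartheta]$ by $\sum_kf_k\vartheta^k\mapsto\min_k(k-d(f_k))$.
The ring in question is the intersection of $\C[X][\vartheta]$ with the valuation ring of this extension.
\end{proof}

Finally, the main theorem of \cite{SZ} states that $R_V\to\gr A(V)$ is an isomorphism for every classically free $\mathbb{N}$-graded vertex algebra $V$.
By Theorem \ref{main}, it applies to $V=L_k(G_2)$.
So the anomaly observed by Gaberdiel and Gannon for $L_1(E_8)$ \cite{GG} does not occur in type $G_2$.

\end{document}
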